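# Chemotaxis with local sensing: boundedness below and collapse above the Sobolev exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta(\gamma(v)u)$, $\tau v_t=\Delta v-v+u$ in dimension $n\ge3$, with $\gamma(s)\sim s^{-k}$. Solutions are known to be global, and bounded if $k<n/(n-2)$. This exponent was expected to be optimal. We show that it is not, and that the threshold for radial solutions is exactly $(n+2)/(n-2)$. Below this value all radial solutions are bounded. Above it, for every mass, we construct solutions that collapse self-similarly to a Dirac mass in infinite time. In arbitrary domains and without symmetry, we prove boundedness up to an explicit exponent just below the threshold, for example $44/9$ instead of $5$ when $n=3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a smooth bounded domain and let $\tau>0$. We consider
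$$
u_t=\Delta(\gamma(v)u),\qquad \tau v_t=\Delta v-v+u\quad\text{in }\Omega,\qquad \partial_{\mathbf n}u=\partial_{\mathbf n}v=0\quad\text{on }\partial\Omega. \tag{1.1}
$$
The initial data satisfy $u_0,v_0\in W^{1,n+1}(\Omega)$, $u_0\ge0$, $M:=\int_\Omega u_0>0$, and $v_0>0$ in $\overline\Omega$. We assume that, for some $k>0$,
$$
\gamma\in C^3(0,\infty),\qquad \gamma>0,\qquad\gamma'\le0,\qquad \lim_{s\to\infty}s^k\gamma(s)=1. \tag{H}
$$
Any other positive limit reduces to this one by rescaling time. Examples are $s^{-k}$ and $(1+s)^{-k}$.

### Known results

Fujie and Senba [FS1] proved that local sensing prevents finite-time blow-up in all dimensions. In the present generality, [JLZ, Theorem 1.1] gives a unique nonnegative global solution that is continuous on $\overline\Omega\times[0,\infty)$ and of class $C^{2,1}$ on $\overline\Omega\times(0,\infty)$. It conserves the mass $M$. By Amann's theory [A] it depends continuously on the data.

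The remaining question is which motilities allow blow-up in infinite time. In the plane the borderline is exponential decay [FJ1, FJ2, JW]. For $n\ge3$ the following was known.

* For $\gamma(s)=e^{-s}$ there are unbounded radial solutions of every mass [FS1]. The proof uses a Lyapunov functional special to the exponential.
* Under (H), all solutions are bounded if $k<n/(n-2)$. This is due to Jiang and Laurençot [JL] for $\tau=0$, and to Jiang, Laurençot and Zhang [JLZ] and Fujie and Senba [FS2] for $\tau>0$. It is still the range reported in the 2026 paper [SJ].
* For power-law motilities with large $k$, Wang and Winkler [WW] found arbitrarily large densities in a singular limit of the ratio of time scales. This does not give an unbounded solution of a fixed system. To my knowledge, no unbounded solution was known for any algebraically decaying motility.

In [JLZ] the range $k<n/(n-2)$ is called "likely to be optimal", and its optimality "the main question left open".

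### New results

Put
$$
k_S=\frac{n+2}{n-2},\qquad k_n=\frac{n+\frac1{35}+2}{n+\frac1{35}-2}=k_S-\frac{4}{(n-2)(35n-69)}.
$$

**Theorem 1 (boundedness).** *Assume (H) and one of the following:*

*(a) $\Omega$ is a ball centred at $0$, the data are radial, and $k<k_S$;*

*(b) $\Omega$ and the data are arbitrary, and $k\le k_n$.*

*Then $\sup_{t>0}(\|u(t)\|_\infty+\|v(t)\|_\infty)<\infty$.*

**Theorem 2 (collapse).** *Let $\Omega=B_R(0)$. Assume (H) with $k>k_S$, and $s^k\gamma(s)=1+O(s^{-\delta})$ as $s\to\infty$ for some $\delta>0$. Put $\mu=k(n-2)-2$. For every $M>0$ there are smooth positive radial data of mass $M$, a number $t_0>0$, and a smooth positive function $U$ on $\mathbb R^n$ of mass $M$ such that, with $\lambda(t)=(\mu(t+t_0))^{-1/\mu}$,*
$$
v(x,t)\asymp(|x|+\lambda(t))^{2-n},\qquad \lim_{t\to\infty}\ \sup_{y>0}\Big|\int_{\Omega\cap B_{\lambda(t)y}}u(t)-\int_{B_y}U\Big|=0 .
$$
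*In particular, $u(t)$ converges weakly to the point mass $M$ at the origin, and for large $t$*
$$
\|v(t)\|_\infty\asymp t^{(n-2)/\mu},\qquad \|u(t)\|_\infty\ge c\,t^{n/\mu}.
$$

Here $f\asymp g$ means $cg\le f\le Cg$ with positive constants $c,C$.

| $n$ | previously bounded | bounded, any domain | radial threshold |
|---|---|---|---|
| 3 | $k<3$ | $k\le 44/9\approx4.889$ | $5$ |
| 4 | $k<2$ | $k\le 211/71\approx2.972$ | $3$ |
| 5 | $k<5/3$ | $k\le 123/53\approx2.321$ | $7/3$ |

We do not settle the case $k=k_S$, or the boundedness of nonradial solutions for $k_n<k<k_S$.

### Method

The Neumann potential $W$ of $u$ behaves like a solution of the fast diffusion equation $W_t=W^{-k}\Delta W+\bar f(t)$. The forcing is constant in space, so functionals of $\nabla W$ do not see it. We show that suitable truncations of $\int|\nabla W|^3/|x|$ in case (a), and of $\int|\nabla W|^{2+2k/(k+1)}$ in case (b), are dissipated up to controllable errors. The search for these entropies follows the integration-by-parts methods of Gidas–Spruck [GS] and Jüngel–Matthes [JM].

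For Theorem 2 we find a self-similar profile by shooting. We then remove its finitely many unstable directions by a topological argument, in the spirit of [MZ]. No information on the location of the spectrum is needed.

## 2. Reduction to a forced fast diffusion equation

Since $k\le1$ is covered by [JLZ], we assume $k>1$ from now on. Let $A=1-\Delta$ with Neumann conditions, let $f=\gamma(v)u$, and let bars denote averages over $\Omega$. Put $2^*=2n/(n-2)=k_S+1$. Constants do not depend on time.

**Lemma 3.** *There is a function $W\ge1$ with*
$$
-\Delta W=u-\bar u,\qquad \partial_{\mathbf n}W=0,\qquad W_t=\bar f-f,\qquad 0\le\bar f\le C, \tag{2.1}
$$
$$
v\asymp W,\qquad |v-W|\le CW^{1-\frac1{2n-4}},\qquad \|W\|_q\le C_q\ \text{ for }1\le q<\tfrac n{n-2}. \tag{2.2}
$$
*The constants depend on the data only through $M$, a positive lower bound for $v_0$, and an upper bound for $\|v_0-A^{-1}u_0\|_\infty$.*

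*Proof.* We first refine the comparison method of [FJ1, JL, JLZ]. Positivity of the Neumann heat kernel and mass conservation give $v\ge v_*>0$. Hence $\|f\|_1\le C$.

Let $w=A^{-1}u$ and $h=A^{-1}f\ge0$. The kernel of $A^{-1}$ is comparable to $|x-y|^{2-n}$, so $w\ge c$ and $\|w\|_q\le C_q$ for $q<n/(n-2)$. With $\mathcal L=\tau\partial_t+A$,
$$
w_t=h-f,\qquad \mathcal L(v-w)=\tau(f-h).
$$
The function $\Gamma(s)=\int_{v_*}^s\gamma$ is bounded on $[v_*,\infty)$, and
$$
\mathcal L\Gamma(v)=f-v\gamma(v)-\gamma'(v)|\nabla v|^2+\Gamma(v)\ge f-C.
$$
The maximum principle applied to $v-w-\tau\Gamma(v)$ gives $v\le w+C$.

For the reverse bound, fix a finite time interval and let $K=1+\max(w-v)_+$ over it. Put $\gamma_K(s)=\gamma(\max\{s-K,v_*\})$ and $\Gamma_K(s)=\int_0^s\gamma_K\le CK$. By concavity of $\Gamma_K$,
$$
f\le\gamma_K(w)Aw\le A\Gamma_K(w).
$$
Thus $h\le CK$. Since $\|h\|_1\le C$, we get $\|h\|_n\le CK^{1-1/n}$. The inequality $\mathcal L(w-v)\le\tau h$ and the $L^n$–$L^\infty$ estimate for $e^{-tA}$ give $K\le C+CK^{1-1/n}$. Hence $|v-w|\le C$ for all time.

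Let $W^0$ be the mean-zero Neumann solution of $-\Delta W^0=u-\bar u$. Its Green function is $O(|x-y|^{2-n})$, so $|W^0|\le Cw$. Also $W^0-w=A^{-1}(W^0-\bar u)$. Composing the kernels and using Hölder's inequality,
$$
|W^0-w|\le CA^{-1}w\le C\int_\Omega|x-y|^{\frac52-n}u(y)\,dy\le Cw^{1-\frac1{2n-4}}.
$$
Take $W=W^0+C_0$ with a large constant $C_0$. Since $W_t$ has mean zero and $-\Delta W_t=\Delta f$, we have $W_t=\bar f-f$. ∎

Put $N_j=(|\Omega|^{-1}\int W^j)^{1/j}\ge1$ and $Z=W^{(j-k)/2}$. Multiply the evolution equation in (2.1) by $W^{j-1}$ and use $f\ge cW^{-k}u\ge -cW^{-k}\Delta W$. For $j\ge k+2$ this gives, with constants independent of $j$,
$$
N_j^{j-1}N_j'+\frac cj\int|\nabla Z|^2\le C\int W^{k-1}Z^2\le CN_j^{j-1}. \tag{2.3}
$$

**Lemma 4.** *Let $k<k_S$. Suppose that $W(t)$, $t\ge1$, is bounded in $H^1$ and in each $L^j$ with $j<\infty$. Then $u$ and $v$ are bounded.*

*Proof.* Since $k+1<2^*$, the Hölder and Sobolev inequalities give $\theta\in(0,1)$, independent of $j$, with
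$$
\int W^{k-1}Z^2\le C\|W\|_{2^*}^{k-1}\|Z\|_{H^1}^{2\theta}\|Z\|_1^{2-2\theta}.
$$
Whenever $N_j'\ge0$, (2.3) therefore gives $\|Z\|_{2^*}\le Cj^C\|Z\|_1$. Hence for large $j$
$$
\sup_{t\ge1}N_j\le\max\Big\{\|W(1)\|_\infty,\ (Cj)^{C/j}\sup_{t\ge1}N_{j/2}\Big\}.
$$
Iteration along $j=2^i$ bounds $W$, and so $v$ and $w$.

The rest is the regularity argument of [FS1, JLZ], applied on unit time intervals. The equation $w_t=\gamma(v)\Delta w+h-\gamma(v)w$ is now uniformly parabolic with bounded source. So $w$ is uniformly Hölder continuous [L, Corollary 7.51]. Schauder estimates for $\mathcal L(A^{-1}v)=w$ give the same for $v$.

Parabolic $L^q$ estimates then bound $u=Aw$ in $L^q(\Omega\times(t,t+1))$ for every $q<\infty$, uniformly for large $t$. Consequently $\nabla v$ is bounded. Local boundedness for $u_t=\operatorname{div}(\gamma(v)\nabla u+\gamma'(v)u\nabla v)$ now bounds $u$. ∎

## 3. A family of quadratic forms

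In Sections 3 and 4 we assume the hypotheses of Theorem 1. Put $\nu=1/(n-1)$ and
$$
(\iota,b)=(1,k)\ \text{ in case (a)},\qquad(\iota,b)=\big(0,\tfrac{k+1}2\big)\ \text{ in case (b)},\qquad \ell_*=k/b\in[1,2).
$$
For $\ell\in[0,\ell_*]$ let
$$
P=1+\ell,\qquad\kappa=b\ell,\qquad\rho=1-\iota\nu\ell,\qquad\alpha_0=\frac{(k-\kappa)P}{P+1}.
$$
Define the following forms in $(a,T,B)\in\mathbb R^3$:
$$
\begin{aligned}
E&=Pa+\rho T+\alpha_0B,\\
Q_1&=T\big((P+1)a+(\rho-\nu)T-\kappa B\big),\\
Q_2&=B\big((P+2)a+\rho T-(\kappa+1)B\big).
\end{aligned}
$$

**Lemma 5.** *There are smooth functions $c_1>0$, $c_2$ and $c_3\ge0$ of $\ell\in[0,\ell_*]$ such that*
$$
Q:=(a+T)(E+c_3B)-c_1Q_1-c_2Q_2\ge c\,(a^2+T^2+B^2).
$$

*Proof.* Positive definiteness is an open condition, and $Q$ is affine in $(c_1,c_2,c_3)$. By a partition of unity it suffices to treat each $\ell$ separately. Put
$$
\alpha=\alpha_0+c_3,\qquad G=(P+2)c_2-\alpha,\qquad\theta=\frac{c_1(P+1)-P-\rho}{2P}.
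$$
If
$$
\alpha+c_1\kappa-c_2\rho=\theta G, \tag{3.1}
$$
then comparison of coefficients gives
$$
Q=P\Big(a-\theta T-\frac G{2P}B\Big)^2+\delta_TT^2+\delta_BB^2,
$$
where
$$
\delta_T=\rho-c_1(\rho-\nu)-P\theta^2,\qquad\delta_B=c_2(\kappa+1)-\frac{G^2}{4P}.
$$

**Case (a).** Let $x=2/n\le2/3$ and $d=(1-\ell^2)/(2+\ell)\le1/2$, so that $\alpha_0=kd$. Choose
$$
c_1=1+\nu,\qquad c_2=\frac k{1+x}\cdot\frac{1+2\ell}{2+\ell},\qquad c_3=0.
$$
Then $\theta=\nu$, $\delta_T=0$, $G=\frac k{1+x}(1+3\ell-xd)$, and (3.1) holds. The hypothesis $k<k_S$ reads $1/k>(1-x)/(1+x)$. Hence
$$
\begin{aligned}
\frac{4P(1+x)^2}{k^2}\,\delta_B&>\frac{4(1+\ell)(1+2\ell)}{2+\ell}\big(1+\ell-x(1-\ell)\big)-(1+3\ell-xd)^2\\
&=\frac{1-\ell}{2+\ell}\Big[2+5\ell+\ell^2-2x(1+\ell)^2-x^2d(1+\ell)\Big].
\end{aligned}
$$
The bracket is at least $\frac49+\frac{19}9\ell-\frac13\ell^2>0$, so $\delta_B>0$. Thus $Q$ is semidefinite with kernel $\{B=0,\ a=\nu T\}$. On this line $Q_1=(1+\nu)T^2$. Decreasing $c_1$ slightly therefore makes $Q$ definite.

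**Case (b).** Let $x=(k-1)/(k+1)$. The hypothesis $k\le k_n$ reads $2/x\ge n+\frac1{35}$. In particular $0<x<2/3$. With $P_*=2+x$ we have $1\le P\le P_*$, $\rho=1$, and
$$
\kappa=b(P-1),\qquad\kappa+1=b(P-x),\qquad\alpha_0=\frac{bP(P_*-P)}{P+1}.
$$
Put
$$
\xi=\frac{4+2x}{4+x},\qquad\varepsilon=\frac{x(16+9x+x^2)}{(4+x)(8-x-x^2)}.
$$
Then
$$
D:=1+\frac1\varepsilon=\frac2x+\frac{2(1+x)}{16+9x+x^2},
$$
and so $\varepsilon\le x/(2-x)\le 3x/4<\xi/2$. Choose $c_1=1+\varepsilon$, which gives $\theta=(P+1)\varepsilon/(2P)$, and
$$
G=2b\xi(P-x),\qquad c_2=\frac{(1+\theta)G-c_1\kappa}{P+1},\qquad c_3=(P+2)c_2-G-\alpha_0.
$$
Then (3.1) holds. It remains to check three signs.

*The sign of $c_3$.* Substituting and factoring,
$$
\begin{aligned}
\frac{P+1}b\,c_3&=\xi(P-x)\Big(2+\varepsilon\big(P+3+\tfrac2P\big)\Big)-(1+\varepsilon)(P+2)(P-1)-P(P_*-P)\\
&=\frac{P_*-P}{4+x}\Big[4+3x+x^2-\varepsilon\Big(8+3x-x^2+x\big(P+\tfrac4P\big)\Big)\Big].
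\end{aligned}
$$
Since $P+4/P\le5$ and $\varepsilon\le3x/4$, the bracket is at least $4-3x-5x^2+\frac34x^3$. This polynomial decreases on $[0,2/3]$ and vanishes at $2/3$. So $c_3\ge0$.

*The sign of $\delta_B$.* In the same way,
$$
\begin{aligned}
\frac{P(P+1)}{b^2(P-x)}\,\delta_B&=\xi(P-x)\big(2P+(P+1)(\varepsilon-\xi)\big)-(1+\varepsilon)P(P-1)\\
&=(\xi-1)(P_*-P)\big[2(\xi-\varepsilon)-(1+\varepsilon-\xi)P\big].
\end{aligned}
$$
The last bracket exceeds $\xi-(1-\xi/2)P_*=0$. So $\delta_B>0$ for $P<P_*$, and $\delta_B=0$ for $P=P_*$.

*The sign of $\delta_T$.* We have
$$
\frac{n-1}{\varepsilon^2}\,\delta_T=D(D-n)-(n-1)\frac{(P-1)^2}{4P}.
$$
Here $(n-1)/D<1-x/2$, and $(P-1)^2/P$ is largest at $P_*$. So $\delta_T>0$ provided that $2/x-n$ is at least
$$
\begin{aligned}
\frac{(2-x)(1+x)^2}{8(2+x)}-\frac{2(1+x)}{16+9x+x^2}&=\frac{1+x}8\Big(\frac{9x+x^2}{16+9x+x^2}-\frac{x^2}{2+x}\Big)\\
&\le\frac{1+x}{2+x}\cdot\frac{x(9-7x)}{64}\le\frac58\cdot\frac{81}{28\cdot64}<\frac1{35}.
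\end{aligned}
$$
This holds by hypothesis.

Thus $Q$ is definite for $P<P_*$. For $P=P_*$ it is semidefinite with kernel $\{T=0,\ a=4bB/(4+x)\}$. On this line $Q_2=2bB^2$. Decreasing $c_2$ slightly, with $c_1$ and $c_3$ fixed, makes $Q$ definite. ∎

## 4. The entropy and the proof of Theorem 1

Write $r=|x|$ and $p=|\nabla W|$. Where $p>0$, put
$$
a=\frac{D^2W(\nabla W,\nabla W)}{p^2},\qquad T=\Delta W-a.
$$
Also put
$$
B=\frac{p^2}W,\qquad\Sigma=\big(|D^2W|^2+B^2\big)^{1/2},\qquad z=\frac p{r^\iota W^b}.
$$
In the radial case $W_r/r=\nu T$. Hence in both cases
$$
\nabla W\cdot\nabla\log z=a-\iota\nu T-bB,\qquad p\,|\nabla\log z|\le C\Sigma. \tag{4.1}
$$

For $\eta\in(0,1)$ choose a smooth function $\ell:[0,\infty)\to[0,\ell_*]$ such that $\ell(z)=\ell_*$ for $z\le1/\eta$, $\ell(z)=0$ for large $z$, and $|z\ell'(z)|\le\eta$. Define
$$
\omega=\exp\int_1^z\ell(\zeta)\frac{d\zeta}\zeta,\qquad\mathcal E=\int_\Omega\omega W^kp^2,\qquad\mathcal D=\int_\Omega\omega\Sigma^2.
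$$
Then $\omega=z^{\ell_*}$ for $z\le1/\eta$, $\omega\ge1$ for $z\ge1$, and $\omega\le C_\eta$. The truncation that makes $\omega$ bounded will let us control the region where $\gamma(v)$ is not close to $W^{-k}$.

**Proposition 6.** *If $\eta$ is fixed small enough, then for $t>0$*
$$
\mathcal E'+c\mathcal D\le C\int W^2+C\int uf. \tag{4.2}
$$

*Proof.* Evaluate all quantities of Section 3 at $\ell=\ell(z)$. In this proof, constants without the index $\eta$ are independent of $\eta$.

For $t>0$ we have $W(t)\in C^3(\overline\Omega)$, and $z$ is locally Lipschitz in $(x,t)$. In case (a) this follows from $W_r/r=\bar u/n-\int_0^1u(\zeta r)\zeta^{n-1}d\zeta$. Since $\ell_*\ge1$, all vector fields below are Lipschitz. They vanish on $\{p=0\}$, and on that set their divergences and $D^2W$ vanish almost everywhere. This justifies the integrations by parts.

*Step 1: the time derivative.* By (2.1),
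$$
\mathcal E'=\bar f\int(k-\kappa)\omega W^kB+\int f\Big[\operatorname{div}\big((P+1)\omega W^k\nabla W\big)-(k-\kappa)\omega W^kB\Big].
$$
The factor $k-\kappa$ vanishes unless $z\ge1/\eta$. There $W^k\le C\eta\Sigma$, because $z=\nu|T|/W^k$ in case (a) and $z^2=B/W^k$ in case (b). So the first term is at most $C\eta\mathcal D$.

By (4.1), the square bracket equals $(P+1)\omega W^k\big(E+O(\eta\Sigma)\big)$. Put $\Theta=W^k\gamma(v)$, so that
$$
W^kf=-\Delta W+\bar u+(\Theta-1)u.
$$
By (H) and (2.2), $\Theta\asymp1$ and $\Theta\to1$ uniformly as $W\to\infty$. Hence $|\Theta-1|\le\eta+C_\eta\gamma(v)^{1/2}$. Using $u\le C(1+\Sigma)$, the bound on $\omega$, and Young's inequality, we obtain
$$
\mathcal E'\le-\int(P+1)\omega\,E\,\Delta W+C\eta\mathcal D+C_\eta\Big(1+\int uf\Big). \tag{4.3}
$$

*Step 2: two divergence identities.* By (4.1),
$$
\operatorname{div}(\omega B\nabla W)=\omega Q_2.
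$$
Let $\mathbf X=\Delta W\,\nabla W-D^2W\,\nabla W$ and $\mathcal R=|D^2W|^2-a^2-\nu T^2$. The Cauchy–Schwarz inequality on $(\nabla W)^\perp$ gives $\mathcal R\ge0$. We have
$$
\operatorname{div}\mathbf X=(\Delta W)^2-|D^2W|^2=2aT+(1-\nu)T^2-\mathcal R,
$$
$$
\mathbf X\cdot\nabla\log z=aT-\big(|\nabla p|^2-a^2\big)-\iota\nu T^2-bBT.
$$
Since $|\nabla p|\ge|a|$, it follows that
$$
\operatorname{div}(\omega\mathbf X)\le\omega(Q_1-\mathcal R).
$$

*Step 3: coercivity.* Lemma 5 gives $Q+c_1\mathcal R\ge c\Sigma^2$. Since $c_3\ge0$ and $\Delta W\le\bar u$,
$$
\omega E\,\Delta W\ge c\,\omega\Sigma^2+c_1\operatorname{div}(\omega\mathbf X)+c_2\operatorname{div}(\omega B\nabla W)-C\omega B.
$$
Multiply by $P+1$ and integrate by parts. By (4.1) and $|z\ell'|\le\eta$, the derivatives of $(P+1)c_1$ and $(P+1)c_2$ contribute $O(\eta\mathcal D)$.

Only $\mathbf X$ produces a boundary term. Differentiating $\partial_{\mathbf n}W=0$ tangentially gives $|\mathbf X\cdot\mathbf n|\le Cp^2$. By the $W^{1,1}$ trace inequality and $p^2\le W\Sigma$,
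$$
\int_{\partial\Omega}\omega p^2\le C\int\omega(p^2+p\Sigma)\le\eta\mathcal D+C_\eta\int W^2.
$$
Therefore
$$
\int(P+1)\omega E\,\Delta W\ge(c-C\eta)\mathcal D-C_\eta\int W^2.
$$
Insert this in (4.3) and take $\eta$ small. ∎

**Lemma 7.** *We have $\int p^2\le C(\mathcal D+1)$. For every $\epsilon>0$ we also have $\int W^2\le\epsilon\mathcal D+C_\epsilon$.*

*Proof.* Where $z\ge1$, we have $p^2=WB\le\omega\Sigma^2+W^2$.

Where $z\le1$, we have $\omega=(p/r^\iota)^{\ell_*}W^{-k}\ge cp^{d-2}W^{-k}$, with
$$
d=2+\frac n{n-1}\ \text{ in case (a)},\qquad d=2+\frac{2k}{k+1}\ \text{ in case (b)}.
$$
In case (a) this uses $p\le Cr^{1-n}$, which follows from mass conservation. Thus $\omega B^2\ge cp^{d+2}W^{-k-2}$. Distinguishing whether $p^d\ge W^{k+2}$ or not, we get
$$
p^2\le C\omega\Sigma^2+W^{2(k+2)/d}.
$$

The exponent $2(k+2)/d$ is strictly increasing in $k\ge1$. At $k=k_S$ it equals $\frac{2n-2}{n-2}$ in case (a), and $\frac{2n(3n-2)}{(n-2)(3n+2)}<\frac{2n-2}{n-2}$ in case (b). Hence
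$$
\int p^2\le C\mathcal D+\int W^{j_1}\qquad\text{for some } 2\le j_1<\frac{2n-2}{n-2}.
$$
Choose $1\le q<n/(n-2)$ with $2+2q/n>j_1$. By (2.2),
$$
\int W^{2+2q/n}\le\|W\|_{2^*}^2\|W\|_q^{2q/n}\le C\Big(1+\int p^2\Big).
$$
So $\int W^{j_1}\le\epsilon\int p^2+C_\epsilon$, and both claims follow. ∎

**Proof of Theorem 1.** By (2.1),
$$
\frac12\frac d{dt}\int p^2=M\bar f-\int uf.
$$
Fix any $j\ge2k+2$ so large that $j^*:=2^*(j-k)/2>j>2^*$ and $j(k_S-k)>2^*$. For a large constant $C_1$ put
$$
\mathcal F=\mathcal E+C_1\int p^2+N_j.
$$
Combining (4.2), Lemma 7 and (2.3), with constants now depending on $j$,
$$
\mathcal F'+c\mathcal D+cN_j^{1-j}\int|\nabla Z|^2\le C.
$$

Consider a time at which $\mathcal F'\ge0$. Then $\mathcal D\le C$, so $\|W\|_{H^1}\le C$ by Lemma 7. Sobolev's inequality for $Z$ gives $N_{j^*}^{j-k}\le CN_j^{j-1}$. Interpolating between $N_{2^*}\le C$ and $N_{j^*}$,
$$
N_j\le CN_{j^*}^{\frac{(j-2^*)(j-k)}{j(j-k-2)}}\le CN_j^{\frac{(j-2^*)(j-1)}{j(j-k-2)}}.
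$$
The last exponent is less than $1$ because $j(k_S-k)>2^*$. So $N_j\le C$. Finally,
$$
\mathcal E=\int\omega W^{k+1}B\le\mathcal D+C\int W^{2k+2}\le C.
$$

Thus $\mathcal F'\ge0$ implies $\mathcal F\le C$. It follows that $\mathcal F(t)\le\max\{\mathcal F(1),C\}$ for $t\ge1$. Since $j$ can be arbitrarily large, Lemma 4 completes the proof. ∎

## 5. The self-similar profile

From now on $k>k_S$, so $\mu=k(n-2)-2>n$. The notation of Sections 3 and 4 is no longer in force. Radial functions are written as functions of the radius $y$.

**Lemma 8.** *For every $M>0$ there are smooth positive radial functions $U,V$ on $\mathbb R^n$ such that, with $F=V^{-k}U$,*
$$
-\Delta V=U,\qquad F'=yU,\qquad F\asymp1,\qquad V\asymp(1+y)^{2-n},\qquad\int_{\mathbb R^n}U=M.
$$

*Proof.* For $\beta>0$ solve
$$
V''+\frac{n-1}yV'=-FV^k,\qquad F'=\beta yFV^k,\qquad V(0)=F(0)=1,\quad V'(0)=0.
$$
The solution continues as long as $V>0$, with $V$ decreasing and $F\ge1$. Hence $-V'\ge yV^k/n$. This gives $y^2V^{k-1}\le C$, and so, uniformly in $\beta$,
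$$
y^2V^k\le CV\le C(1+y)^{-2/(k-1)}. \tag{5.1}
$$

Put
$$
Z=(n-2)V+yV'=y^{3-n}(y^{n-2}V)',\qquad\Pi=\tfrac12y^{n-1}V'Z+\frac{y^nFV^{k+1}}{k+1}.
$$
Then $Z'=-yFV^k$ and $F=1+\beta(n-2-Z)$. We also have the Pohozaev identity
$$
\Pi'=y^{n-1}FV^{k+1}\Big(\frac{\beta y^2V^k}{k+1}-\delta_*\Big),\qquad\delta_*=\frac{n-2}2-\frac n{k+1}>0. \tag{5.2}
$$
Note that $\Pi(0)=0$, and that $\Pi>0$ at any zero of $Z$ where $V>0$.

Let $\mathcal S$ be the open set of those $\beta$ for which $Z$ becomes negative while $V>0$. If $\beta\notin\mathcal S$, then $y^{n-2}V$ increases, the solution is global, $0<Z\le(n-2)V\to0$, and $F\uparrow1+\beta(n-2)$.

*Small $\beta$ are not in $\mathcal S$.* For them, (5.1) and (5.2) give $\Pi<0$.

*Large $\beta$ are in $\mathcal S$.* Suppose $\beta\notin\mathcal S$, and define $y_0$ by $Z(y_0)=(n-2)/2$. Then $V\ge\frac12(y_0/y)^{n-2}$ for $y\ge y_0$. Since $\log F(y_0)\le\beta y_0^2/2$,
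$$
\log2\ge\log\frac{F(\infty)}{F(y_0)}=\beta\int_{y_0}^\infty yV^k\,dy\ge c\beta y_0^2\ge2c\log\Big(1+\frac\beta2\Big).
$$
This bounds $\beta$.

Thus $\beta_*=\inf\mathcal S$ is positive and finite, and $\beta_*\notin\mathcal S$. By (5.1) there is $y_1$ such that the parenthesis in (5.2) is at most $-\delta_*/2$ whenever $y\ge y_1$ and $\beta\le\beta_*+1$.

Take $\beta=\beta_*$. We claim that $\Pi\ge0$ on $[y_1,\infty)$. Otherwise $\Pi(y_2)<0$ for some $y_2\ge y_1$. For all nearby $\beta$ we would then have $Z>0$ on $[0,y_2]$ and $\Pi<0$ beyond $y_2$. None of these $\beta$ would lie in $\mathcal S$, a contradiction.

Now (5.2) gives $\int_0^\infty y^{n-1}V^{k+1}<\infty$, so $V\le Cy^{-n/(k+1)}$. Hence $y^2V^{k-1}\le Cy^{-\epsilon}$ with $\epsilon=n\frac{k-1}{k+1}-2>0$, and
$$
Z(y)=\int_y^\infty\zeta FV^k\,d\zeta\le Cy^{-\epsilon}V(y).
$$
So $(\log(y^{n-2}V))'=Z/(yV)$ is positive and integrable at infinity. This proves $V\asymp(1+y)^{2-n}$.

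Finally, the substitution $V\mapsto a_1V(a_2\,\cdot)$ multiplies $\beta$ by $a_1^{-k}a_2^2$ and the mass of $U=-\Delta V$ by $a_1a_2^{2-n}$. Since $\mu\ne0$, we can achieve $\beta=1$ and mass $M$. ∎

## 6. Proof of Theorem 2

### 6.1 Similarity variables

Let $\mathsf m=M/|\mathbb S^{n-1}|$ and
$$
\Phi(y)=\int_0^yU\zeta^{n-1}d\zeta,\qquad K\phi(y)=\int_y^\infty\zeta^{1-n}\phi(\zeta)\,d\zeta.
$$
Then $\Phi(\infty)=\mathsf m$ and $K\Phi=V$. For a large $s_0$ and $s\ge s_0$ put
$$
\lambda=e^{-s},\qquad t=\frac{e^{\mu s}-e^{\mu s_0}}\mu,\qquad y=\frac{|x|}\lambda,\qquad R_s=Re^s.
$$
For a radial solution of mass $M$ define
$$
m(y,s)=\int_0^{\min\{\lambda y,R\}}u(r,t)\,r^{n-1}dr.
$$
On $0<y<R_s$ it satisfies
$$
m_s+ym_y=y^{n-1}\big(\mathsf a\,y^{1-n}m_y\big)_y,\qquad\mathsf a=\lambda^{-k(n-2)}\gamma(v). \tag{6.1}
$$

Let $\alpha(s)=\mathsf m/\Phi(R_s)$. Since $U\le C(1+y)^{-n-2}$, we have $|\alpha-1|+|\alpha'|\le C\lambda^2$. Put
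$$
\psi=m-\alpha\Phi,\qquad g=\mathsf aV^k-1\qquad\text{for }y<R_s,
$$
and extend both by zero. Note that $\psi(R_s,s)=0$. Since $F'=yU$, on $(0,R_s)$ we have
$$
\psi_s+y\psi_y=y^{n-1}\big((1+g)V^{-k}y^{1-n}\psi_y+\alpha gF\big)_y-\alpha'\Phi. \tag{6.2}
$$

We consider only data with
$$
v_0=A^{-1}u_0,\qquad|\psi(\cdot,s_0)|\le\Phi. \tag{6.3}
$$
For these, $v_0\ge cM$, so the constants of Lemma 3 are uniform. All constants below are independent of $s_0$ and of such data.

The function $W^\sharp=\lambda^{2-n}Km$ is bounded below on $\Omega$ by a positive constant. The difference $W-W^\sharp$ has radial derivative $\bar ur/n$ and is bounded in $L^1(\Omega)$, so it is bounded. Decrease $\delta$ so that $\delta\le1/(2n-4)$. Then (2.2) and the assumption on $\gamma$ give, for $y<R_s$,
$$
v\asymp\lambda^{2-n}Km,\qquad\mathsf a\,(Km)^k\asymp1,\qquad|\mathsf a\,(Km)^k-1|\le C\big(\lambda^{n-2}/Km\big)^\delta. \tag{6.4}
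$$

### 6.2 The linearised problem

On $(0,\infty)$ let $X=L^2(y^{1-n}dy)$ and $H=L^2(V^ky^{n-1}dy)$. The norm of $X$ corresponds to the $\dot H^{-1}$ norm of the density. Let $Y$ be the space of locally absolutely continuous $\phi$ with $\phi(0)=\phi(\infty)=0$ and
$$
\|\phi\|_Y^2=\int_0^\infty V^{-k}y^{1-n}\phi_y^2\,dy<\infty.
$$
The variable $\int_0^yV^k\zeta^{n-1}d\zeta$ identifies $Y$ with $H^1_0$ of a bounded interval. So $C_c^\infty(0,\infty)$ is dense in $Y$, weak convergence in $Y$ implies pointwise convergence, and
$$
|\phi(y)|\le C\|\phi\|_Y\,\phi_0(y),\qquad\phi_0=\min\{y^{n/2},1\}.
$$
We have $\phi_0\in X$ and $K\phi_0/V\in H$. By dominated convergence, both the embedding $Y\subset X$ and the map $\phi\mapsto K\phi/V$ from $Y$ to $H$ are compact. Ehrling's lemma and the boundedness of $y^2V^k$ give
$$
\|K\phi/V\|_H\le\epsilon\|\phi\|_Y+C_\epsilon\|\phi\|_X,\qquad\|y\phi_y\|_X\le C\|\phi\|_Y. \tag{6.5}
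$$

Consider the linear equation
$$
\phi_s+y\phi_y=y^{n-1}\big(V^{-k}y^{1-n}\phi_y-kF\,K\phi/V\big)_y. \tag{6.6}
$$
By (6.5), its bilinear form relative to $X$ is bounded on $Y$ and satisfies Gårding's inequality. The standard variational theory [T] gives, for each initial value in $X$, a unique weak solution in $L^2(0,1;Y)$. This solution is continuous in $X$ and is given by an analytic semigroup $S(s)$. The operator $S(1)$ maps $X$ boundedly into $Y$, so it is compact on $X$.

### 6.3 Nonlinear estimates

**Lemma 9.** *There is $\epsilon_1>0$ with the following property. If (6.3) holds and $\|\psi\|_X\le\epsilon_1$ on $[s_0,s_1]$, then on this interval $Km\asymp V$ and*
$$
g=-k\frac{K\psi}V+O\Big(\Big|\frac{K\psi}V\Big|^2+\lambda^\delta(1+y)^\delta\Big)\qquad(y<R_s), \tag{6.7}
$$
$$
\frac d{ds}\|\psi\|_X^2+c\|\psi\|_Y^2\le C\|\psi\|_X^2+C\lambda^{2\delta}. \tag{6.8}
$$

*Proof.* The function $m$ is nondecreasing in $y$. If $m(1,s)<\Phi(\frac12)/2$, then $|\psi|\ge\Phi(\frac12)/2$ on $[\frac12,1]$. This is impossible for small $\epsilon_1$. Hence $Km\ge cV$, and (6.4) gives $\mathsf a\le C$ on $[1,2]$.

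Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $I=\int\chi y^{1-n}m\,dy$. Integrating (6.1) by parts and dropping nonpositive terms,
$$
I'+(n-2)I\le\int_1^2|\chi'|\,\mathsf a\,y^{1-n}m_y\,dy\le C.
$$
By (6.3), $I\le C$, and so $Km\le C$. Also $Km\le\mathsf m\,y^{2-n}/(n-2)$. Thus $Km\asymp V$ and $1+g\asymp1$.

Now $Km/V=1+K\psi/V+O(\lambda^2)$ stays in a compact subset of $(0,\infty)$. Taylor's formula and (6.4) give (6.7). Since $K\psi/V$ is bounded and $(1+y)^\delta\in H$,
$$
\|g\|_H\le C\|K\psi/V\|_H+C\lambda^\delta.
$$
Multiply (6.2) by $y^{1-n}\psi$ and integrate over $(0,R_s)$. There are no boundary terms, because $\psi$ vanishes at both ends. We obtain
$$
\frac12\frac d{ds}\|\psi\|_X^2+c\|\psi\|_Y^2\le C\big(\|\psi\|_X+\|g\|_H\big)\|\psi\|_Y+C\lambda^2\|\psi\|_X.
$$
Then (6.8) follows from (6.5). ∎

**Lemma 10.** *For each $\eta>0$ there is $\epsilon_2\in(0,\epsilon_1]$ with the following property. Suppose that the hypotheses of Lemma 9 hold for some $s_1\ge s_0$, and that*
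$$
\mathsf N:=\|\psi(s_1)\|_X+e^{-\delta s_1/2}\le\epsilon_2.
$$
*Then $\|\psi\|_X\le C\mathsf N\le\epsilon_1$ on $[s_1,s_1+1]$, and*
$$
\|\psi(s_1+1)-S(1)\psi(s_1)\|_X\le\eta\mathsf N.
$$

*Proof.* The first assertion follows from (6.8) by a continuity argument.

Suppose that the second fails along a sequence of solutions with $\mathsf N_i\to0$. Then $s_{1,i}\to\infty$, and $\lambda^\delta/\mathsf N_i\to0$ on $[s_{1,i},s_{1,i}+1]$. Put
$$
\phi_i(\sigma)=\psi_i(s_{1,i}+\sigma)/\mathsf N_i,\qquad0\le\sigma\le1.
$$
By (6.8), $\phi_i$ is bounded in $L^\infty(0,1;X)\cap L^2(0,1;Y)$. By (6.2), its inner product with any fixed function in $C_c^\infty(0,\infty)$ is bounded in $H^1(0,1)$ for large $i$.

Passing to a subsequence, $\phi_i(\sigma)\rightharpoonup\phi(\sigma)$ in $X$ for every $\sigma\in[0,1]$, and $\phi_i\rightharpoonup\phi$ in $L^2(0,1;Y)$. Since $Y\subset X$ is compact, the convergence is strong in $L^2(0,1;X)$. We may therefore assume that it is strong in $X$ for almost every $\sigma$.

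For fixed $y$, the functional $\phi\mapsto K\phi(y)$ is bounded on $X$ with norm $Cy^{1-n/2}$. By (6.7), on compact subsets of $(0,\infty)\times[0,1]$ we have $g_i\to0$ uniformly, and $g_i/\mathsf N_i\to-kK\phi/V$ pointwise and boundedly. Passing to the limit in (6.2) shows that $\phi$ solves (6.6). Thus $\phi(\sigma)=S(\sigma)\phi(0)$.

For almost every $\sigma<1$, (6.8) gives
$$
\limsup_i\|\phi_i(1)\|_X^2\le e^{C(1-\sigma)}\|\phi(\sigma)\|_X^2.
$$
Letting $\sigma\uparrow1$ shows that $\phi_i(1)\to\phi(1)$ strongly. By compactness, $S(1)\phi_i(0)\to S(1)\phi(0)=\phi(1)$ strongly as well. This contradicts the choice of the sequence. ∎

### 6.4 Choice of the initial data

Since $S(1)$ is compact, we can choose $\vartheta\in(e^{-\delta/2},1)$ such that $\mathsf T=S(1)/\vartheta$ has no spectrum on the unit circle. Let $\Pi_+$ and $\Pi_-$ be the spectral projections for the exterior and the interior of that circle. Then $X_+=\Pi_+X$ is finite-dimensional, and
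$$
\sum_{j\ge0}\big(\|\mathsf T^{-j}\Pi_+\|+\|\mathsf T^j\Pi_-\|\big)<\infty. \tag{6.9}
$$
By density there is a linear map $J:X_+\to C_c^\infty(0,\infty)$ with $\Pi_+J=\mathrm{Id}$.

Choose first $\eta$ small, then $\epsilon\le\epsilon_2/3$ small, and then $s_0$ so large that $e^{-\delta s_0/2}\le\epsilon$ and all functions in $JX_+$ are supported in $(0,R_{s_0})$. For $\zeta$ in the closed unit ball of $X_+$ prescribe $\psi(s_0)=\epsilon J\zeta$. That is, take
$$
u_0(x)=e^{ns_0}\Big(\alpha(s_0)U+\epsilon y^{1-n}(J\zeta)_y\Big)\Big|_{y=e^{s_0}|x|},\qquad v_0=A^{-1}u_0.
$$
For small $\epsilon$ these data are smooth and positive, have mass $M$, and satisfy (6.3). The corresponding solutions are global. So
$$
x_j(\zeta)=\frac{\psi(s_0+j)}{\epsilon\vartheta^j},\qquad r_j(\zeta)=x_{j+1}-\mathsf Tx_j
$$
are continuous $X$-valued functions of $\zeta$ for every $j\ge0$.

If $\|x_i\|_X\le2$ for all $i\le j$, we can apply Lemma 10 successively at $s_1=s_0+i$, with $\mathsf N\le3\epsilon\vartheta^i$. This gives $\|r_j\|_X\le3\eta/\vartheta$. With the cutoff $\chi$ from the proof of Lemma 9, the functions
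$$
\tilde r_j=r_j\prod_{i\le j}\chi(\|x_i\|_X)
$$
are therefore continuous in $\zeta$ and satisfy $\|\tilde r_j\|_X\le3\eta/\vartheta$. By (6.9), the map
$$
\zeta\longmapsto-\sum_{j\ge0}\mathsf T^{-j-1}\Pi_+\tilde r_j(\zeta)
$$
is continuous and takes values of norm at most $C\eta\le1$. Brouwer's theorem gives a fixed point $\zeta$, and $\|\zeta\|_X\le C\eta$.

For this $\zeta$, define $\tilde x_0=J\zeta$ and $\tilde x_{j+1}=\mathsf T\tilde x_j+\tilde r_j$. Then
$$
\tilde x_j=\mathsf T^j\Pi_-J\zeta+\sum_{i<j}\mathsf T^{j-i-1}\Pi_-\tilde r_i-\sum_{i\ge j}\mathsf T^{j-i-1}\Pi_+\tilde r_i.
$$
So $\|\tilde x_j\|_X\le C\eta\le1$ for all $j$. By induction, every cutoff factor equals $1$ and $x_j=\tilde x_j$. Lemma 10 now gives
$$
\|\psi(s)\|_X\le\min\{\epsilon_1,\ C\vartheta^{s-s_0}\}\qquad\text{for all }s\ge s_0.
$$

By Lemma 9 and (6.4),
$$
v\asymp\lambda^{2-n}V(|x|/\lambda)\asymp(|x|+\lambda)^{2-n}.
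$$
Moreover $m(\cdot,s)\to\Phi$ in $L^2_{\rm loc}(0,\infty)$. These functions are nondecreasing from $0$ to $\mathsf m$, and $\Phi$ is continuous, so the convergence is uniform. Finally, $\lambda=(\mu(t+t_0))^{-1/\mu}$ with $t_0=e^{\mu s_0}/\mu$. This proves Theorem 2. ∎

## References

[A] H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in *Function Spaces, Differential Operators and Nonlinear Analysis*, Teubner, 1993, 9–126.

[FJ1] K. Fujie, J. Jiang, Comparison methods for a Keller–Segel-type model of pattern formations with density-suppressed motilities, arXiv:2001.01288.

[FJ2] K. Fujie, J. Jiang, Boundedness of classical solutions to a degenerate Keller–Segel type model with signal-dependent motilities, arXiv:2007.05728.

[FS1] K. Fujie, T. Senba, Global existence and infinite time blow-up of classical solutions to chemotaxis systems of local sensing in higher dimensions, arXiv:2102.12080.

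[FS2] K. Fujie, T. Senba, Global boundedness of solutions to a parabolic-parabolic chemotaxis system with local sensing in higher dimensions, *Nonlinearity* 35 (2022); arXiv:2106.10830.

[GS] B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, *Comm. Pure Appl. Math.* 34 (1981).

[JL] J. Jiang, Ph. Laurençot, Global existence and uniform boundedness in a chemotaxis model with signal-dependent motility, arXiv:2101.10666.

[JLZ] J. Jiang, Ph. Laurençot, Y. Zhang, Global existence, uniform boundedness, and stabilization in a chemotaxis system with density-suppressed motility and nutrient consumption, arXiv:2106.02368.

[JM] A. Jüngel, D. Matthes, An algorithmic construction of entropies in higher-order nonlinear PDEs, *Nonlinearity* 19 (2006).

[JW] H.-Y. Jin, Z.-A. Wang, Critical mass on the Keller–Segel system with signal-dependent motility, *Proc. Amer. Math. Soc.* 148 (2020), 4855–4873.

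[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[MZ] F. Merle, H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, *Duke Math. J.* 86 (1997).

[SJ] Y. Sun, J. Jiang, On a Keller–Segel system with density-suppressed motility, indirect signal production, and external sources, arXiv:2604.00378.

[T] H. Tanabe, *Equations of Evolution*, Pitman, 1979.

[WW] Y. Wang, M. Winkler, A singular growth phenomenon in a Keller–Segel-type parabolic system involving density-suppressed motilities, *Math. Nachr.* 297 (2024).
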